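\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[paper=letterpaper,margin=1in]{geometry}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{reduction}[theorem]{Reduction}
\newtheorem{definition}{Definition}[section]

\newcommand{\cN}{\mathcal{N}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A Short Proof of Almost Optimal Semi-streaming\\ Maximization for $k$-Extendible Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Feldman and Haba (2019) gave a semi-streaming $O(k \log k)$-approximation algorithm for maximum weight independent set in a $k$-extendible system. Its space complexity is $O(\rho(\log k + \log \rho))$, where $\rho$ is the largest size of an independent set. We give a short, self-contained proof of their theorem. After rounding the weights and splitting the stream into $O(\log k)$ parts, our algorithm keeps one independent set per part and lets an arriving element evict lighter ones. It has no merging stage, and it never estimates $\rho$ or the range of the weights. The space complexity also improves, to $O(\rho \log k)$.

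\medskip
\noindent \textbf{Keywords:} $k$-extendible systems, streaming, preemption, greedy algorithms
\end{abstract}

\section{Introduction} \label{sec:introduction}

Matching in hypergraphs, matroid intersection and many other packing problems ask for a heaviest feasible subset of a weighted ground set. The \emph{$k$-extendible} systems of Mestre~\cite{M06} give these problems a common description: roughly, room for a new element can always be made by removing at most $k$ old ones. Such systems belong to the larger class of $k$-set systems, on which the greedy algorithm is a $k$-approximation~\cite{J76,KH78}. With polynomially many oracle queries, this ratio is essentially the best possible already for $k$-extendible systems~\cite{FHK17}.

The greedy algorithm has to sort its input, and so it cannot be run on a data stream. Crouch and Stubbs~\cite{CS14} obtained a semi-streaming $k^2(1+\eps)$-approximation for $k$-set systems, and Feldman and Haba~\cite{FH19} improved the ratio to $O(k \log k)$ for $k$-extendible systems, using $O(\rho(\log k + \log \rho))$ space. Here $\rho$ is the largest size of a feasible set. Haba, Kazemi, Feldman and Karbasi~\cite{HKFK20} then obtained the same ratio for submodular objectives. These are the only two proofs of the $O(k\log k)$ bound that we know of.

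The two proofs follow a common plan. They grow a separate greedy solution for each weight scale, merge these solutions when the stream ends, and bound the loss caused by the merge. Since there is no room for all the scales, this first algorithm needs advance information about the instance. A second, more involved, algorithm removes that need. In~\cite{FH19}, it maintains running estimates of $\rho$ and of the largest weight, creates, copies and deletes greedy solutions as the estimates change, and requires a separate bound on the weight lost in this way.

In this paper we show that both the merge and the estimates can be dispensed with, by keeping all the scales together in one independent set. We prove the following theorem, which contains the main theorem of~\cite{FH19}.\footnote{For $k = 1$, read $\log k$ as $1$ in asymptotic bounds.}

\begin{theorem} \label{thm:main}
Let $\ell = \lceil \log_2 (2k) \rceil$. A deterministic, single-pass, polynomial time algorithm achieves an approximation ratio of $4k\ell = O(k \log k)$ for maximum weight independent set in a $k$-extendible system. If each element and each weight occupies constant space, then the algorithm uses $O(\rho \log k)$ space. The only parameter it has to know in advance is $k$.
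\end{theorem}

The analysis consists of two lemmata about the set $A$ of elements that ever enter the solution. The first says that the final solution retains half of the weight of $A$. The second says that, above any weight threshold, an optimal solution has at most $k$ times as many elements as $A$. The set $A$ may be huge and dependent, but it is never stored, and each lemma follows by applying the definition of extendibility once per accepted element.

\subsection{Additional Related Work}

The algorithm closest to ours is the preemptive matching algorithm of Epstein, Levin, Segev and Weimann~\cite{ELSW12}. It rounds the weights geometrically and accepts an edge when all the edges in conflict with it are strictly lighter. For matchings in graphs, Algorithm~\ref{alg:main} is exactly their update rule. Their analysis charges an optimal edge to an accepted edge with which it shares a vertex. A general $k$-extendible system has no vertices to charge through, and Lemma~\ref{lem:threshold} takes the place of this step.

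Several other ingredients are also borrowed. The reduction in Section~\ref{sec:reduction} is that of~\cite{FH19}, slightly streamlined. Comparing the optimum with the output by way of all the accepted elements is standard for preemptive algorithms on matchings, matroid intersections and matchoids~\cite{FKMSZ05,A11,CK15,CGQ15}. Counting elements above each threshold appears in~\cite{CS14}. Maintaining a shrinking part of the optimum that remains compatible with the current solution is the usual way to analyze greedy algorithms on extendible systems~\cite{M06,FHK17}, and the maximality argument in Lemma~\ref{lem:evict} is the one-element case of an argument in~\cite{FH19}. Our contribution is to observe that the shrinking set argument survives evictions when it is run separately for each threshold. The proof below does not rely on any result of these papers.

For general $k$-set systems, Buchbinder, Feldman, Liu and Sarkar~\cite{BFLS26} recently showed that semi-streaming algorithms that store elements explicitly cannot achieve a ratio of $o(k^2)$. They also showed that $O(k)$ is achievable when the arrival order is random.

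\section{Preliminaries and Notation} \label{sec:preliminaries}

An \emph{independence system} is a pair $(\cN, \cI)$, where $\cN$ is a finite ground set and $\cI \subseteq 2^{\cN}$ is non-empty and closed under taking subsets. The members of $\cI$ are called \emph{independent}. We write $X + u$ for $X \cup \{u\}$ and $X - u$ for $X \setminus \{u\}$.

\begin{definition} \label{def:extendible}
Let $k \geq 1$ be an integer. An independence system is \emph{$k$-extendible} if the following holds. Whenever $K \subseteq T \in \cI$, $u \notin T$ and $K + u \in \cI$, some set $Y \subseteq T \setminus K$ with $|Y| \leq k$ satisfies $(T \setminus Y) + u \in \cI$.
\end{definition}

Restricting the system to a subset of $\cN$ clearly preserves this property and does not increase $\rho$.

An instance of our problem is a $k$-extendible system together with weights $w \colon \cN \to \mathbb{R}_{\geq 0}$. We write $w(X) = \sum_{u \in X} w(u)$, and denote by $OPT$ a fixed independent set of maximum weight. The elements arrive one at a time, with their weights, in an adversarial order, and the algorithm may ask an oracle whether a set of elements that it holds is independent. An algorithm is an \emph{$\alpha$-approximation} if it outputs an independent set of weight at least $w(OPT)/\alpha$, and it is \emph{semi-streaming} if it uses $\rho \cdot \operatorname{polylog}|\cN|$ space. One may assume $k \leq |\cN|$, since Definition~\ref{def:extendible} holds trivially for $k = |\cN|$. Hence, the algorithm of Theorem~\ref{thm:main} is semi-streaming.

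\paragraph{Paper Organization:} Section~\ref{sec:reduction} reduces the problem to instances whose distinct weights are far apart. Section~\ref{sec:algorithm} gives an algorithm for these instances, which completes the proof of Theorem~\ref{thm:main}.

\section{Reduction to Separated Weights} \label{sec:reduction}

Call an instance \emph{separated} if its weights are positive and $w(v) < w(u)$ implies $w(v) \leq w(u)/(2k)$. Recall that $\ell = \lceil \log_2(2k) \rceil$.

\begin{reduction} \label{red:separated}
If a data stream algorithm $ALG$ is an $\alpha$-approximation for separated instances, then running $\ell$ copies of $ALG$ on disjoint parts of the stream gives a $2\ell\alpha$-approximation for all instances.
\end{reduction}

\begin{proof}
Discard the elements of weight zero. For every other element $u$, let $i(u) = \lfloor \log_2 w(u) \rfloor$ and $w'(u) = 2^{i(u)}$, so that $w'(u) \leq w(u) \leq 2w'(u)$. For $0 \leq j < \ell$, let $\cN_j$ consist of the elements with $i(u) \equiv j \pmod{\ell}$. Distinct values of $w'$ on $\cN_j$ differ by a factor of at least $2^\ell \geq 2k$, so the restriction to $\cN_j$ with the weights $w'$ is a separated instance.

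Pass each element of $\cN_j$, as it arrives, to copy number $j$ of $ALG$ with the weight given by $w'$. Let $S_j$ be the output of this copy, and return a set $S^*$ that maximizes $w'$ among $S_0, \dotsc, S_{\ell - 1}$. Since each set $OPT \cap \cN_j$ is independent,
\[
	w(OPT)
	\leq 2\sum_{j=0}^{\ell-1} w'(OPT \cap \cN_j)
	\leq 2\alpha \sum_{j=0}^{\ell-1} w'(S_j)
	\leq 2\ell\alpha \cdot w'(S^*)
	\leq 2\ell\alpha \cdot w(S^*)
	\enspace. \qedhere
\]
\end{proof}

\section{Algorithm} \label{sec:algorithm}

In this section we prove the next proposition. Plugging it into Reduction~\ref{red:separated} gives a deterministic polynomial time $4k\ell$-approximation in $O(\rho\ell)$ space, which is Theorem~\ref{thm:main}.

\begin{proposition} \label{prop:separated}
Separated instances admit a deterministic, single-pass, polynomial time $2k$-approximation algorithm that uses $O(\rho)$ space.
\end{proposition}

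The algorithm, given as Algorithm~\ref{alg:main}, maintains a single independent set $S$. It accepts an arriving element $u$ if $u$ can be added to the elements of $S$ that are at least as heavy as $u$. It then puts back the lighter elements of $S$ greedily, and \emph{evicts} those that no longer fit.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{\textbf{Greedy with Evictions}} \label{alg:main}
$S \gets \varnothing$.\;
\For{each arriving element $u$}
{
	$H \gets \{v \in S \mid w(v) \geq w(u)\}$.\;
	\If(\tcp*[f]{$u$ is accepted}){$H + u \in \cI$}
	{
		$S' \gets H + u$.\;
		\For{each $v \in S \setminus H$, in any order}
		{
			\lIf{$S' + v \in \cI$}{$S' \gets S' + v$.}
		}
		$S \gets S'$.\;
	}
}
\Return{$S$}.
\end{algorithm}

The algorithm stores only the three independent sets $S$, $H$ and $S'$, and makes at most $\rho + 1$ oracle queries per element. This proves the time and space bounds.

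We turn to the approximation ratio. Let $A$ be the set of all accepted elements, including those evicted later, and let $S_{\mathrm{out}}$ be the output. Note two properties of an iteration that accepts $u$: every evicted element is strictly lighter than $u$, and the new solution $S'$ is an inclusion-wise maximal independent subset of $S + u$.

\begin{lemma} \label{lem:evict}
$w(A) \leq 2 \cdot w(S_{\mathrm{out}})$.
\end{lemma}

\begin{proof}
Suppose that accepting $u$ changes the solution from $S$ to $S'$. Definition~\ref{def:extendible}, with $K = S' - u$ and $T = S$, gives a set $Y \subseteq S \setminus S'$ with $|Y| \leq k$ such that $(S \setminus Y) + u$ is independent. This set contains $S'$ and is contained in $S + u$, so it equals $S'$ by maximality. Thus, at most $k$ elements are evicted. Each of them is strictly lighter than $u$, and therefore weighs at most $w(u)/(2k)$ because the instance is separated. Hence, $w(S') - w(S) \geq w(u)/2$. Summing over all $u \in A$ proves the lemma.
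\end{proof}

For a set $X \subseteq \cN$ and a threshold $\lambda > 0$, let $X_{\geq \lambda} = \{v \in X \mid w(v) \geq \lambda\}$.

\begin{lemma} \label{lem:threshold}
For every $\lambda > 0$, $|OPT_{\geq \lambda}| \leq k \cdot |A_{\geq \lambda}|$.
\end{lemma}

\begin{proof}
We follow the run of the algorithm while removing elements from a set $R$, which is initially $OPT_{\geq \lambda}$. Between iterations we maintain the invariant
\begin{equation} \label{eq:invariant}
	S_{\geq \lambda} \cup R \text{ is independent, and no element of $R$ has arrived yet.} \tag{$*$}
\end{equation}
It holds initially because $S = \varnothing$. Consider the arrival of an element $u$, and let $S$ and $R$ denote the sets just before this arrival.

\smallskip
\noindent\emph{Case 1: $u \notin A_{\geq \lambda}$.} Either $u$ is rejected, or $u$ and all the elements it evicts are lighter than $\lambda$. In both cases $S_{\geq \lambda}$ does not change. Moreover, $u \notin R$. Indeed, $u \in R$ would give $w(u) \geq \lambda$, and hence $H + u \subseteq S_{\geq \lambda} \cup R \in \cI$, so $u$ would be accepted and belong to $A_{\geq \lambda}$. Thus, \eqref{eq:invariant} continues to hold with the same set $R$.

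\smallskip
\noindent\emph{Case 2: $u \in A_{\geq \lambda}$.} The iteration replaces $S_{\geq \lambda}$ with an independent set $K + u$, where $K \subseteq S_{\geq \lambda}$. By~\eqref{eq:invariant}, $K \cup R$ is independent. If $u \in R$, let $Y = \{u\}$. Otherwise, let $Y \subseteq R$ be the set given by Definition~\ref{def:extendible} for $K$, $T = K \cup R$ and $u$. Either way, $|Y| \leq k$, the set $(K + u) \cup (R \setminus Y)$ is independent, and $u \notin R \setminus Y$. Thus, removing $Y$ from $R$ restores~\eqref{eq:invariant}.

\smallskip
When the stream ends, $R$ is empty by~\eqref{eq:invariant}. It started as $OPT_{\geq \lambda}$, and it lost at most $k$ elements for each element of $A_{\geq \lambda}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:separated}]
An element $v$ of a set $X$ is counted in $|X_{\geq \lambda}|$ exactly when $\lambda \leq w(v)$, and so $w(X) = \int_0^\infty |X_{\geq \lambda}| \, d\lambda$. Lemmata~\ref{lem:threshold} and~\ref{lem:evict} now give
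\[
	w(OPT)
	= \int_0^\infty |OPT_{\geq \lambda}| \, d\lambda
	\leq k \int_0^\infty |A_{\geq \lambda}| \, d\lambda
	= k \cdot w(A)
	\leq 2k \cdot w(S_{\mathrm{out}})
	\enspace. \qedhere
\]
\end{proof}

\section{Conclusion}

We have shown that the guarantee of Feldman and Haba is achieved by $\lceil \log_2 (2k) \rceil$ copies of a greedy algorithm with evictions, using space that is linear in $\rho$. The proof of Reduction~\ref{red:separated} in fact bounds the average weight of the outputs of these copies. Running just one copy, chosen uniformly at random, therefore gives the same ratio in expectation with $O(\rho)$ space.

Two questions are left untouched by our proof. One is the question of~\cite{FH19} whether the factor $\log k$ in the approximation ratio is necessary. The other is whether a deterministic algorithm can achieve an $O(k \log k)$-approximation in $O(\rho)$ space.

\end{document}
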